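\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\B}{{\mathcal B}}
\renewcommand{\d}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\io}{\iota}
\newcommand{\tb}{\tilde b}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Optimal decay rates for perturbations\\ of superstable linear hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

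\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider decoupled linear non-autonomous hyperbolic systems on an interval whose reflection boundary conditions make all solutions vanish in a finite time. Kmit and Lyul'ko showed that every exponential decay rate survives sufficiently small lower order perturbations. We determine the largest admissible size of the perturbation, in $L^2$ and in $C^1$, up to a factor independent of the rate. The $C^1$-estimate requires neither a smoothing property nor small derivatives of the perturbation. Under a condition on cancellations that holds for all autonomous problems and all nonnegative reflection matrices, the best rate for perturbations of size $\eps$ is $\theta^{-1}\log(1/\eps)+O(\sqrt{\log(1/\eps)})$. Here $\theta$ is a mean travel time of reflected characteristics, and the remainder is optimal. For autonomous problems we find the rate up to a bounded term from an explicit matrix.
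\end{abstract}

\emph{Key words:} first order hyperbolic systems, superstability, bounded perturbations, stability radius, optimal decay rate

\emph{Mathematics Subject Classification:} 35B20, 35B35, 35B40, 35L50, 93D09

\section{Introduction}

Suppose that a linear equation $x'(t)=A(t)x(t)$ in a Banach space has a finite {\it extinction time} $d$, so that each solution vanishes $d$ units of time after it starts. Such an equation is {\it superstable}: its solutions obey
\begin{equation}\label{intro}
\|x(t)\|\le M(\ga)e^{-\ga(t-\tau)}\|x(\tau)\|,\quad t\ge\tau,
\end{equation}
with every rate $\ga$. A bounded perturbation of size $\eps$ usually destroys the extinction, and then only finite rates remain. We ask which ones.

Kmit and Lyul'ko \cite[Theorem 2.7]{KL} studied this question for decoupled non-autonomous hyperbolic systems with reflection boundary conditions, perturbed by a matrix $\tb(x,t)$ of lower order coefficients. They proved that, for each $\ga$, the bound \eqref{intro} holds in $L^2$ uniformly over all sufficiently small $\tb$. Their argument gives the rate
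\begin{equation}\label{old}
\ga=\frac1d\log\frac1\eps-O(1).
\end{equation}
They also obtained decay in $C^1$, provided that $\tb$ is small in $C^1$, has zero diagonal, and satisfies a Levy type condition.

We determine the optimal relation between $\eps$ and $\ga$ for every system in their class. Up to a factor independent of $\ga$, the largest admissible $\eps$ is the reciprocal of the spectral radius of an explicit positive operator. This fixes the best rate up to a bounded term. The main step is to construct real perturbations for which waves of opposite signs never cancel by more than a fixed factor. For classical solutions we obtain the corresponding result in $C^1$, without any of the three restrictions on $\tb$.

The constant in \eqref{old} turns out not to be optimal. The extinction time $d$ is the longest time that a signal can survive without the perturbation. What governs the decay is the largest {\it mean} time $\theta$ between successive interactions with the perturbation, and one can have $\theta<d$ already for two equations with constant coefficients.

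Section \ref{sec:main} contains the setting and the statements, and Section \ref{sec:ex} gives examples. In Section \ref{sec:prelim} we collect estimates for solutions and for the Green operator. The perturbation theorem is proved in Section \ref{sec:proof}, and the asymptotic formulas in Section \ref{sec:asym}.

\paragraph{Previous work}
Rates proportional to $\log(1/\eps)$ were found for the telegraph equation by Gugat \cite{G}. Gugat, Perrollaz, and Rosier \cite{GPR} proved such rates for bounded perturbations of nilpotent semigroups and for quasilinear $2\times2$ systems. For the system with speeds $\pm c$ and zero inflow they also showed that the rate cannot exceed $(d^{-1}+o(1))\log(1/\eps)$. This is the closest earlier optimality result known to us, and Example \ref{ex:two} refines it.

Criteria for finite time extinction are given in \cite{KL2}. Extinction holds for all coefficients precisely when the graph of the reflection matrix is acyclic. For particular coefficients it can also result from cancellations, and we allow this. Quasilinear problems with smoothing boundary conditions are treated in \cite{L}. Sufficient conditions for $C^1$-stability of autonomous systems with source terms and dissipative boundary conditions are obtained in \cite{H}.

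The largest admissible $\eps$ is a stability radius in the sense of \cite{HP}; see \cite{CLMR} for the connection with input-output operators. Spectral radii of nonnegative majorants are known to give stability radii for positive systems \cite{SH} and for $\ell^\infty$-stability under time-varying perturbations with memory \cite{KP}. A comparison up to a dimensional constant for real matrices is due to Rump \cite{R}. Our systems need not be positive, and our perturbations act pointwise in $x$ and $t$. The grouping of paths with equal delays is used in \cite{CMS}. In Lemma \ref{lem:key} we use the Borel greedy coloring argument of \cite{KST}. The block argument in Lemma \ref{lem:lower} is related to the proof of log-H\"older continuity of rotation numbers in \cite{GK}.

\section{Problem setting and the main results}\label{sec:main}

\paragraph{Notation}
Let $\Pi=(0,1)\times\R$. The class $BC^1$ consists of the $C^1$-functions on $\overline\Pi$ that are bounded together with their first derivatives. For vectors we put $|v|=\sum_j|v_j|$. For matrix functions we put
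$$
\|\tb\|_\infty=\max_{j,k}\sup_\Pi|\tb_{jk}|,\qquad
\|\tb\|_1=\|\tb\|_\infty+\|\d_x\tb\|_\infty+\|\d_t\tb\|_\infty .
$$
Unless stated otherwise, $c$ and $C$ are positive constants depending only on the unperturbed problem, and $f\asymp g$ means $cg\le f\le Cg$.

\paragraph{Problem setting}
Let $n\ge2$ and $0\le m\le n$. Put $x_j=0$ for $j\le m$ and $x_j=1$ for $j>m$. As in \cite{KL}, we study the real system
\begin{gather}
\d_tu+a(x,t)\d_xu+\bigl(b_d(x,t)+\tb(x,t)\bigr)u=0,\label{pde}\\
u_j(x_j,t)=\sum_{k=1}^np_{jk}u_k(1-x_k,t),\quad j\le n,\label{bc}
\end{gather}
for $t\ge\tau$, with $u(\cdot,\tau)=\vphi$. Here $a=\diag(a_j)$, $b_d=\diag(b_j)$, the matrix $P=(p_{jk})$ is constant, and
\begin{equation}\label{hyp}
a_j,b_j,\tb_{jk}\in BC^1,\qquad \inf a_j>0\ \ (j\le m),\qquad \sup a_j<0\ \ (j>m).
\end{equation}
The problem with $\tb=0$ is called {\it unperturbed}. By \cite[Theorems 2.3 and 4.1]{KL}, each $\vphi\in C_0^\infty(0,1)^n$ gives a unique classical (that is, $C^1$) solution, and the solution operators extend by continuity to an evolution family $\tilde U(t,\tau)$ on $L^2(0,1)^n$.

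\paragraph{Characteristics and integral representation}
We label a characteristic by its family and its entrance time, $\ell=(j,s)\in\Lambda=\{1,\dots,n\}\times\R$. It is the curve $t=\om_j(x,s)$, $0\le x\le1$, where
$$
\d_x\om_j=1/a_j(x,\om_j),\qquad \om_j(x_j,s)=s.
$$
Let $\sigma_j(x,\cdot)$ be the inverse of $\om_j(x,\cdot)$, and set
$$
F_j(s)=\om_j(1-x_j,s),\qquad
c_j(x,s)=\exp\Bigl(-\int_{x_j}^x\frac{b_j}{a_j}(y,\om_j(y,s))\,dy\Bigr).
$$
By \eqref{hyp}, we have $\d_s\om_j\asymp1$, $c_j\asymp1$, and $\tau_0\le F_j(s)-s\le C$, where $\tau_0=1/\|a\|_\infty$.

A passage through the strip followed by a reflection is described by the $\Lambda\times\Lambda$ matrix $Q$ with entries
$$
Q\bigl((j,F_k(s)),(k,s)\bigr)=p_{jk}c_k(1-x_k,s),
$$
all other entries being zero. We assume throughout that
\begin{equation}\label{nil}
Q^{k_0}=0\quad\mbox{for some }k_0\ge1 .
\end{equation}
In the notation of \cite{KL}, $Q$ is the operator $PC$, so \eqref{nil} is equivalent to the finite time extinction hypothesis of that paper. Put $W=Q+\dots+Q^{k_0-1}$. Every row and every column of $W$ has at most $R=n^{k_0}$ nonzero entries.

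For a vector function $f$ and $\ell=(j,s)$, write
$$
(Sf)(\ell,x)=\int_{x_j}^x\frac{f_j}{a_j}(y,\om_j(y,s))\frac{dy}{c_j(y,s)},\qquad (Sf)(\ell)=(Sf)(\ell,1-x_j).
$$
The operator $S$ preserves nonnegativity. Suppose that $u$ and $f$ are continuous on $\overline\Pi$ and that $\d_tu+a\d_xu+b_du=f$ along characteristics. Then \eqref{bc} says that the entrance values $z(j,s)=u_j(x_j,s)$ satisfy $z=Q(z+Sf)$, that is, $z=WSf$. Hence this inhomogeneous problem is equivalent to $u=Gf$, where
\begin{equation}\label{green}
(Gf)_j(x,\om_j(x,s))=c_j(x,s)\Bigl[(Sf)(\ell,x)+\sum_{\ell'}W(\ell,\ell')(Sf)(\ell')\Bigr].
\end{equation}
Define $G^+$ by the same formula with $|W(\ell,\ell')|$ in place of $W(\ell,\ell')$. Absolute values are taken after forming $W$, so the cancellations of the unperturbed problem are retained. For scalar functions $g$, let
$$
\K g=\sum_{j=1}^n\bigl(G^+(g,\dots,g)\bigr)_j,\qquad \K_\ga g=e^{\ga t}\K(e^{-\ga t}g).
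$$
These operators are positive and bounded on every $L^p(\Pi)$ (see Section \ref{sec:words}). We denote by $r_p(\ga)$ the spectral radius of $\K_\ga$ on $L^p(\Pi)$.

\paragraph{Our results}
We first define the quantities to be determined.

\begin{defn}
A pair $(\eps,\ga)\in[0,\infty)\times\R$ is {\it $L^2$-admissible} if there is $M$ such that
\begin{equation}\label{L2}
\|u(\cdot,t)\|_{L^2}\le Me^{-\ga(t-\tau)}\|\vphi\|_{L^2}
\end{equation}
for all $\tb\in BC^1$ with $\|\tb\|_\infty\le\eps$, all $t\ge\tau$, and all classical solutions. It is {\it $C^1$-admissible} if, in the same sense,
\begin{align}
\|u(\cdot,t)\|_{C}&\le Me^{-\ga(t-\tau)}\|\vphi\|_{C},\label{C0}\\
\|u(\cdot,t)\|_{C^1}&\le Me^{-\ga(t-\tau)}\bigl(\|\vphi\|_{C^1}+\|\d_t\tb\|_\infty\|\vphi\|_C\bigr).\label{C1}
\end{align}
For $X=L^2$ or $C^1$, the {\it threshold} $\eps_X(\ga)$ and the {\it optimal rate} $\Gamma_X(\eps)$ are the suprema of those $\eps$, respectively $\ga$, for which $(\eps,\ga)$ is $X$-admissible.
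\end{defn}

In these terms, \cite[Theorem 2.7 $(\io)$]{KL} says that $\eps_{L^2}(\ga)>0$. Our main result is the following, where $1/0=\infty$.

\begin{thm}\label{main}
Assume \eqref{hyp} and \eqref{nil}. There are constants $C_0=C_0(n,k_0)\ge1$ and $C_1=C_1(a,k_0)\ge1$ such that, for every $\ga\in\R$,
$$
(\io)\quad\frac1{r_2(\ga)}\le\eps_{L^2}(\ga)\le\frac{C_0}{r_2(\ga)},\qquad\quad
(\io\io)\quad\frac1{C_1r_\infty(\ga)}\le\eps_{C^1}(\ga)\le\frac{C_0}{r_\infty(\ga)} .
$$
One can take $C_0=1$ if all $p_{jk}\ge0$, or if each row of $P$ has at most one nonzero entry. One can take $C_1=1$ if $a$ does not depend on $t$.
\end{thm}

If $P=0$ and all speeds have the same sign, then $\K_\ga$ is a Volterra operator in $x$ and both thresholds are infinite. In the remaining results we therefore suppose that
\begin{equation}\label{nondeg}
P\ne0\quad\mbox{or}\quad 0<m<n.
\end{equation}

A point $(y,t')\in\overline\Pi$ is {\it linked} to $(x,t)\in\overline\Pi$ if they lie on one characteristic and $t'\le t$, or if they lie on characteristics $\ell'$ and $\ell$, respectively, with $W(\ell,\ell')\ne0$. Let $T_N$ be the supremum of $t_N-t_0$ over all {\it chains} $(y_0,t_0),\dots,(y_N,t_N)$ in which each point is linked to the next. This sequence is subadditive, and we put
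$$
d=T_1,\qquad \theta=\lim_{N\to\infty}\frac{T_N}N\le d.
$$
The unperturbed problem transmits data exactly along links, so $d$ is its optimal extinction time.

A {\it word} from $j_0$ to $j_i$ is a sequence $\al=(j_0,\dots,j_i)$ with $0\le i<k_0$ and $p_{j_1j_0}\cdots p_{j_ij_{i-1}}\ne0$. Starting from $\ell_0=(j_0,s)$, it determines successively reflected characteristics $\ell_1,\dots,\ell_i=(j_i,F_\al(s))$, where $F_\al=F_{j_{i-1}}\circ\dots\circ F_{j_0}$. Put
$$
w_\al(s)=Q(\ell_i,\ell_{i-1})\cdots Q(\ell_1,\ell_0),\qquad W_\al(s)=W(\ell_i,\ell_0).
$$
For $i=0$ put $F_\al(s)=s$ and $w_\al=W_\al=1$. Thus $|w_\al|\asymp1$, and $W_\al(s)$ is the sum of the weights $w_\be(s)$ over all words $\be$ from $j_0$ to $j_i$ with $F_\be(s)=F_\al(s)$. Call $\al$ {\it strong} if $\operatorname{ess\,inf}|W_\al|>0$. The condition
\begin{equation}\label{reg}
\mbox{each word $\al$ either is strong or satisfies $W_\al=0$ almost everywhere}
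\end{equation}
means that the pattern of cancellations does not change in time. It holds for every autonomous problem, since $W_\al$ is then constant. It also holds if $F_\al\ne F_\be$ a.e.\ for any two words with the same ends and weights of opposite signs, in particular if all $p_{jk}\ge0$.

\begin{thm}\label{rate}
Assume \eqref{hyp}, \eqref{nil}, and \eqref{nondeg}. Let $(X,p)$ be $(L^2,2)$ or $(C^1,\infty)$, and let $\eps\to0$.

$(\io)$ The rate $\Gamma_X(\eps)$ differs by $O(1)$ from the unique root $\ga$ of $\eps r_p(\ga)=1$. The ratio $\Gamma_X(\eps)/\log(1/\eps)$ has a finite limit, and
$$
\Gamma_X(\eps)\ge\frac1\theta\log\frac1\eps-C.
$$

$(\io\io)$ If \eqref{reg} holds, then
$$
\Gamma_X(\eps)\le\frac1\theta\log\frac1\eps+C\sqrt{\log\frac1\eps}.
$$

$(\io\io\io)$ There is a problem satisfying \eqref{reg} for which $\Gamma_{L^2}(\eps)-\theta^{-1}\log(1/\eps)\asymp\sqrt{\log(1/\eps)}$.
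\end{thm}

Now let $a$ and $b_d$ be independent of $t$; the perturbations may still depend on $t$. Then $W_{jk}(\Delta)=W((j,s+\Delta),(k,s))$ does not depend on $s$. Let $D_{jk}$ be the largest $\Delta$ with $W_{jk}(\Delta)\ne0$. If there is none, put $D_{jk}=0$ for $j=k$ and $D_{jk}=-\infty$ otherwise. For $\ga\ge1$, define
$$
h_j(x)=\int_{x_j}^x\frac{dy}{a_j(y)},\quad H_{jk}=\max_{[0,1]}(h_k-h_j),\quad
E_{jk}=e^{\ga D_{jk}},\quad J_{jk}=\int_0^1e^{\ga(h_k-h_j)}dx,
$$
and let $\varrho(\ga)$ be the spectral radius of the $n\times n$ matrix $EJ$.

\begin{thm}\label{auto}
Assume \eqref{hyp}, \eqref{nil}, and \eqref{nondeg}, and let the unperturbed problem be autonomous.

$(\io)$ For $\ga\ge1$ we have $\eps_{L^2}(\ga)\asymp\eps_{C^1}(\ga)\asymp1/\varrho(\ga)$. Moreover, $d/2\le\theta\le d$ and
\begin{equation}\label{cycle}
\theta=\max\frac1q\sum_{i=1}^q\bigl(D_{j_ik_i}+H_{k_ij_{i+1}}\bigr),
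\end{equation}
where the maximum is over $1\le q\le n$ and all indices with $j_{q+1}=j_1$.

$(\io\io)$ Suppose that any two speeds are identical or nowhere equal. Let $\kappa$ be the least proportion of indices $i$ with $a_{k_i}\not\equiv a_{j_{i+1}}$ among the maximizers in \eqref{cycle}. Then, for $X=L^2$ and $X=C^1$,
$$
\eps_X(\ga)\asymp\ga^\kappa e^{-\theta\ga},\qquad
\Gamma_X(\eps)=\frac1\theta\Bigl(\log\frac1\eps+\kappa\log\log\frac1\eps\Bigr)+O(1).
$$

$(\io\io\io)$ For every large $\ga$ there is a time-independent $\tb\in BC^1$ with $\|\tb\|_\infty\le C/\varrho(\ga)$ and $\|\tb\|_1\le C\ga/\varrho(\ga)$ such that \eqref{pde}, \eqref{bc} has a nonzero classical solution $e^{-\ga t}v(x)$.
\end{thm}

\begin{rem}
The upper bounds in Theorem \ref{main} concern estimates with $M$ independent of $\tb$, as in \cite{KL}, and the one in part $(\io\io)$ is derived from \eqref{C0}. In the autonomous case, Theorem \ref{auto} $(\io\io\io)$ gives optimality for a single perturbation and in every norm. It also shows that the constant $1/\theta$ remains optimal if the size of $\tb$ is measured by $\|\tb\|_1$.
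\end{rem}

\begin{rem}
Suppose that $\tb_{jj}\equiv0$ and $\tb_{jk}=\be_{jk}(a_k-a_j)$ with $\be_{jk}\in BC^1$. By \cite[Section 4.3]{KL}, there is $T$ such that $\tilde U(t,t-T)$ is bounded from $L^2$ to $C^1$, uniformly in $t$. Composing it with \eqref{L2}, we obtain the decay from $L^2$ to $C^1$ of \cite[Theorem 2.7 $(\io\io)$]{KL}, with a constant depending on $\tb$, whenever $\|\tb\|_\infty<\eps_{L^2}(\ga)$. For general $\tb$ no such estimate is possible (Example \ref{ex:cancel}).
\end{rem}

\section{Examples and comments}\label{sec:ex}

\subsection{The extinction time does not determine the rate}

\begin{ex}\label{ex:two}
Consider an autonomous problem with $n=2$, $m=1$, and crossing times $\tau_j=h_j(1-x_j)$. If $P=0$, then $E=I$, $H_{21}=\tau_1$, and $H_{12}=\tau_2$. Hence
$$
\Gamma_X(\eps)=\frac2{\tau_1+\tau_2}\Bigl(\log\frac1\eps+\log\log\frac1\eps\Bigr)+O(1),
$$
while $d=\max(\tau_1,\tau_2)$. The leading term of \eqref{old} is therefore correct only if $\tau_1=\tau_2$, as in \cite[Theorem 2]{GPR}. If instead $p_{12}$ is the only nonzero entry of $P$, as in the reactor model \cite[Example 3.4]{KL}, then $D_{12}=\tau_2$, $\theta=d=\tau_1+\tau_2$, and $\kappa=1$.
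\end{ex}

\subsection{Stability in $C^1$ does not require smoothing}

\begin{ex}\label{ex:cancel}
Following \cite[Example 3.7]{KL}, take $a=\diag(1,1,-1)$, $b_d=0$, and
$$
u_1(0,t)=u_2(0,t)=u_3(0,t),\qquad u_3(1,t)=u_1(1,t)-u_2(1,t).
$$
Here $P^3=0$, $d=3$, and $E=zz^T$ with $z=(e^\ga,e^\ga,1)^T$. Thus
$$
\varrho(\ga)=z^TJz=4e^{2\ga}+4e^\ga\frac{\sinh\ga}\ga+1,\qquad \Gamma_X(\eps)=\frac12\log\frac1\eps+O(1).
$$
In particular, the lower bound in Theorem \ref{rate} $(\io)$ is attained. The perturbation with the single nonzero entry $\tb_{22}=-\eps$ gives $u_3(1,t)=(1-e^\eps)u_3(1,t-2)$, so singularities persist forever. Nevertheless, \eqref{C1} holds.
\end{ex}

\subsection{The factor $C_0$ cannot be dropped}

\begin{ex}
Let $a=\diag(1,1,-1,-1)$ and $b_d=0$. Let $u_1=u_2=0$ at $x=0$, and $u_3=u_1+u_2$, $u_4=u_1-u_2$ at $x=1$. Since $|u_1+u_2|+|u_1-u_2|=2\max(|u_1|,|u_2|)$, the inequality \eqref{major} below remains true when the reflected part of $\K$ is halved. So does the lower bound derived from it. By Section \ref{sec:auto}, the original and the modified spectral radii are those of the symmetric kernels
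$$
2e^{\ga|x-y|}+4e^{\ga(2-x-y)}\quad\mbox{and}\quad 2e^{\ga|x-y|}+2e^{\ga(2-x-y)} .
$$
They are asymptotic to $2e^{2\ga}/\ga$ and $e^{2\ga}/\ga$. Therefore $\liminf_{\ga\to\infty}\eps_{L^2}(\ga)r_2(\ga)\ge2$.
\end{ex}

\subsection{Condition \eqref{reg} is essential in Theorem \ref{rate} $(\io\io)$}

\begin{ex}
Let $n=4$, $a=I$, $b_d=\diag(0,e^{-t^2},0,0)$, and
$$
u_1(0,t)=0,\quad u_2(0,t)=u_3(0,t)=u_1(1,t),\quad u_4(0,t)=u_2(1,t)-u_3(1,t).
$$
A link from $y$ to $x$ with $\Delta$ reflections takes time $x-y+\Delta$. The coefficient $W((4,s+2),(1,s))=c_2(1,s+1)-1$ never vanishes, so $\theta=2$. However, it tends to zero as $|s|\to\infty$. For fixed $\ga>0$, all but a bounded number of the reflected links in any chain thus satisfy $|W|e^{\ga\Delta}\le e^\ga$. Hence $r_p(\ga)\le Ce^\ga$ and $\Gamma_X(\eps)\ge\log(1/\eps)-C$.
\end{ex}

\section{Solutions and the Green operator}\label{sec:prelim}

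\subsection{A priori estimates}

\begin{lem}\label{lem:local}
For $0\le t-\tau\le2$, the estimates \eqref{L2}--\eqref{C1} hold with $\ga=0$ and with $M$ depending only on $\eps$ and the unperturbed problem.
\end{lem}

\begin{proof}
Let a continuous function $v$ satisfy \eqref{bc} and, along characteristics, $\d_tv+a\d_xv=f$ with continuous $f$. If $t-\tau<\tau_0$, a backward characteristic reaches time $\tau$ after at most one reflection. Integrate along it. The resulting changes of variables have Jacobians bounded above and below, so Minkowski's inequality gives
$$
\|v(\cdot,t)\|_{L^p}\le C\|v(\cdot,\tau)\|_{L^p}+C\int_\tau^t\|f(\cdot,t')\|_{L^p}\,dt',\quad p=2,\infty.
$$
By iteration this holds for $t-\tau\le2$. Put $b=b_d+\tb$. Taking $v=u$, $f=-bu$, and using Gronwall's inequality, we get \eqref{L2} and \eqref{C0}.

Next, integrate the $j$-th equation of \eqref{pde} along $(j,s)$ and differentiate in $s$. This shows that $v=\d_tu$ is also of the above type, with
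$$
f=\bigl((\d_ta)a^{-1}-b\bigr)v+\bigl((\d_ta)a^{-1}b-\d_tb\bigr)u .
$$
Now \eqref{C1} follows from Gronwall's inequality and $\d_xu=-a^{-1}(v+bu)$.
\end{proof}

\subsection{Expansion in words}\label{sec:words}

By \eqref{green},
\begin{equation}\label{major}
\max_j|f_j|\le g\quad\mbox{implies}\quad|Gf|\le\K g.
\end{equation}
The value $(\K^Ng)(x,t)$ is the integral of $g$ against a nonnegative measure carried by the starting points $(y,t')$ of chains with $N$ links ending at $(x,t)$. Passing to $\K_\ga^N$ inserts the factor $e^{\ga(t-t')}$, where $0\le t-t'\le T_N$. Therefore
\begin{equation}\label{mono}
r_p(\ga')\le r_p(\ga)\le e^{\theta(\ga-\ga')}r_p(\ga')\quad\mbox{for }\ga'\le\ga .
\end{equation}
H\"older's inequality, applied to this measure and then in $L^p(\Pi)$, shows that $r_p$ is logarithmically convex, as in \cite{Ki}.

Let $\B$ be the class of Borel functions on $\overline\Pi$ that vanish for sufficiently negative $t$ and are bounded on each set $\{t\le T\}$. Taking time as the variable of integration in $S$, we see that $|g(y,t)|\le\phi(t)$ implies $|\K g(x,t)|\le C\int_{-\infty}^t\phi$. If $g\in\B$ vanishes for $t\le t_0$, it follows that
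\begin{equation}\label{volterra}
|\K^Ng(x,t)|\le\frac{(C(T-t_0))^N}{N!}\sup_{\{t\le T\}}|g|\quad\mbox{for }t_0\le t\le T.
\end{equation}

Let $\al$ be a word from $k$ to $j$. A pair $(y,x)\in[0,1]^2$ is {\it allowed} for $\al$ if $\al$ has at least two letters, or if $\al=(j)$ and $y$ lies between $x_j$ and $x$. A signal that leaves $y$ at time $t$ and follows $\al$ reaches $x$ at time
$$
\Phi_\al(y,x,t)=\om_j\bigl(x,F_\al(\sigma_k(y,t))\bigr).
$$
The first derivatives of $\Phi_\al$ are bounded, and $\d_t\Phi_\al\asymp1$. For allowed pairs we have $0\le\Phi_\al-t\le d_0$ with a constant $d_0$. Let $\Psi_\al(y,x,\cdot)$ be the inverse of $\Phi_\al(y,x,\cdot)$. With $s=\sigma_j(x,t)$ and $s_\al=F_\al^{-1}(s)$ we have $\Psi_\al=\om_k(y,s_\al)$, and \eqref{green} becomes
\begin{equation}\label{words}
(Gf)_j(x,t)=\sum_{k=1}^n\ \sum_{\al\text{ from }k\text{ to }j}\int
\frac{c_j(x,s)\,w_\al(s_\al)}{c_k(y,s_\al)\,|a_k(y,\Psi_\al)|}\,f_k(y,\Psi_\al)\,dy .
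\end{equation}
The integral is over those $y$ for which $(y,x)$ is allowed. Integrating over the same set, put $(A_\al g)(x,t)=\int g(y,\Psi_\al(y,x,t))\,dy$. By Minkowski's inequality, $A_\al$ is bounded on every $L^p(\Pi)$. For $g\ge0$,
\begin{equation}\label{compare}
\K g\le C\sum_\al A_\al g,\qquad\quad \K g\ge cA_\al g\ \mbox{ a.e.\ if $\al$ is strong}.
\end{equation}
In particular, $\K_\ga$ is bounded on $L^p(\Pi)$. Also, by Fubini's theorem and dominated convergence, $G$ preserves locally bounded convergence almost everywhere.

Put $C_1=\max_\al\sup\d_t\Psi_\al$. Then $C_1\ge1$, this number is bounded in terms of $a$ and $k_0$, and it equals $1$ if $a$ does not depend on $t$.

\begin{lem}\label{lem:der}
If $f\in C^1(\overline\Pi)^n$ and $\max_j|\d_tf_j|\le g$, then almost everywhere
$$
|\d_tGf(x,t)|\le C_1\K g(x,t)+C\max_{t-d_0\le t'\le t}\|f(\cdot,t')\|_C .
$$
\end{lem}

\begin{proof}
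Differentiate \eqref{words}. The fractions have bounded $t$-derivatives, which accounts for the last term. What remains is \eqref{words} with $f_k$ replaced by $\d_tf_k\,\d_t\Psi_\al$.

Two $C^1$-functions can have equal values and different derivatives only at isolated points. Hence, for all but countably many $s$, words with the same ends and the same $s_\al$ have the same $\d_t\Psi_\al$. When these words are collected, their weights add up to the corresponding entry of $W$. Taking absolute values afterwards gives the bound $C_1\K g$.
\end{proof}

\section{Proof of the perturbation theorem}\label{sec:proof}

\subsection{Lower bounds in Theorem \ref{main}}

In this subsection the constants may depend on $\eps$ and $\ga$, but not on $\tb$, $\tau$, $\vphi$, or $T$. Let $p\in\{2,\infty\}$, $\eps r_p(\ga)<1$, and $\|\tb\|_\infty\le\eps$. Let $u$ be a classical solution. Take a translate $\chi(t)$ of a fixed smooth cutoff, equal to $0$ for $t\le\tau+1/2$ and to $1$ for $t\ge\tau+1$. Then $v=\chi u$, extended by zero, satisfies
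$$
v=Gf,\qquad f=\chi'u-\tb v .
$$
Put $z=e^{\ga(t-\tau)}|v|\,{\bf 1}_{\{t\le T\}}$ and $g=e^{\ga(t-\tau)}|\chi'u|$. Since $\K$ uses only past values, \eqref{major} gives $z\le\K_\ga g+\eps\K_\ga z$. The operator $(I-\eps\K_\ga)^{-1}$ is bounded and positive, being the sum of the Neumann series. Together with Lemma \ref{lem:local} this yields
$$
\|z\|_{L^p(\Pi)}\le C\|g\|_{L^p(\Pi)}\le C\|\vphi\|_{L^p}.
$$
For $T\ge\tau+2$, the same lemma bounds $\|u(\cdot,T)\|_{L^p}$ by a constant times the $L^p$-norm of $v$ on $(0,1)\times(T-1,T)$. This proves \eqref{L2} if $p=2$ and \eqref{C0} if $p=\infty$.

Now let $C_1\eps r_\infty(\ga)<1$, and put $B=\|\vphi\|_{C^1}+\|\d_t\tb\|_\infty\|\vphi\|_C$. By \eqref{C0} and Lemma \ref{lem:local},
$$
|f|\le CBe^{-\ga(t-\tau)},\qquad |\d_tf_j|\le\eps|\d_tv|+CBe^{-\ga(t-\tau)}.
$$
By Lemma \ref{lem:der}, the function $z_1=e^{\ga(t-\tau)}|\d_tv|\,{\bf 1}_{\{t\le T\}}$ satisfies $z_1\le C_1\eps\K_\ga z_1+CB$ almost everywhere. Hence $\|z_1\|_{L^\infty(\Pi)}\le CB$. Expressing $\d_xu$ from \eqref{pde}, we obtain \eqref{C1}.

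\subsection{Suppressing cancellations}

The next lemma reverses \eqref{major} at all points simultaneously.

\begin{lem}\label{lem:key}
Let $0\le g\in\B$. There is a Borel function $\xi:\Lambda\to[-1,1]$ such that the vector function $f_j(x,t)=\xi(j,\sigma_j(x,t))\,g(x,t)$ satisfies
$$
|Gf|\ge C_0^{-1}\K g\quad\mbox{everywhere on }\overline\Pi,
$$
with $C_0=3^{2R^2+1}$. In the two special cases named in Theorem \ref{main}, this holds with $C_0=1$.
\end{lem}

\begin{proof}
Call a finite family of numbers $\zeta_i\ge0$ {\it separated} if any two of its nonzero members differ by a factor of at least $3$. For such a family and any signs,
\begin{equation}\label{sep}
\Bigl|\sum\pm\zeta_i\Bigr|\ge\frac12\max\zeta_i\ge\frac13\sum\zeta_i,
\end{equation}
and the largest term determines the sign of the sum. Write $Y(\ell,x)$ and $Y(\ell)$ for the values of $S(g,\dots,g)$. They are nonnegative.

{\it Claim 1. There is a Borel map $\nu:\Lambda\to\{0,\dots,2R^2\}$ such that, for each $\ell$, the numbers $|W(\ell,\ell')|\,Y(\ell')\,3^{-\nu(\ell')}$, indexed by $\ell'$, are separated.}

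Say that distinct $\ell_1$ and $\ell_2$ are neighbors if $W(\ell,\ell_1)W(\ell,\ell_2)\ne0$ for some $\ell$. For a given $\ell_1$ there are at most $R^2$ such pairs $(\ell,\ell_2)$. Enumerate as $O_1,O_2,\dots$ the sets $\{j\}\times I$, where $I$ is an open interval with rational ends. Let $\Lambda_i$ consist of those $\ell_1$ for which $O_i$ is the first set containing $\ell_1$ and none of its neighbors. The sets $\Lambda_i$ partition $\Lambda$, and none of them contains two neighbors. They are Borel, because neighbors are given by finitely many homeomorphisms $F_\be^{-1}\circ F_\al$ and the functions $W_\al$ are Borel.

Define $\nu$ on $\Lambda_1,\Lambda_2,\dots$ in turn. For $\ell_1\in\Lambda_i$, consider a pair $(\ell,\ell_2)$ as above for which $\nu(\ell_2)$ is already defined. Separation of the two corresponding terms excludes at most an open interval of length $2$ for $\nu(\ell_1)$, hence at most two integers. So some value in $\{0,\dots,2R^2\}$ remains, and we take the least one. This choice is Borel, which proves the claim.

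{\it Claim 2. There is a Borel function $\xi$ with $|\xi|=3^{-\nu}$ such that $\xi(\ell)z(\ell)\ge0$ for all $\ell$, where $z=W(\xi Y)$.}

The value $z(j,s)$ involves only characteristics entering no later than $s-\tau_0$. For sufficiently negative $s$ it vanishes, whatever $\xi$ is. Take $\xi>0$ there. Then proceed through successive intervals of $s$ of length $\tau_0$, taking $\xi(\ell)>0$ exactly when $z(\ell)\ge0$. The claim follows.

Since $\xi$ is constant along each characteristic, \eqref{green} and Claim 2 give
$$
|(Gf)_j(x,\om_j(x,s))|=c_j(x,s)\bigl[\,|\xi(\ell)|\,Y(\ell,x)+|z(\ell)|\,\bigr].
$$
By Claim 1 and \eqref{sep}, $|z(\ell)|\ge C_0^{-1}\sum_{\ell'}|W(\ell,\ell')|Y(\ell')$. Summation over $j$ proves the estimate.

If all $p_{jk}\ge0$, take $\xi\equiv1$. If each row of $P$ has at most one nonzero entry, apply Claim 2 with $\nu\equiv0$. Then $z=Q(z+\xi Y)$ implies $|z|=|Q|(|z|+Y)$, where absolute values are taken entrywise. Hence $|z|\ge\sum_{i=1}^{k_0-1}|Q|^iY\ge|W|Y$, and again $C_0=1$.
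\end{proof}

\subsection{Upper bounds in Theorem \ref{main}}

Suppose that \eqref{L2} holds (then put $p=2$) or that \eqref{C0} holds (then put $p=\infty$), uniformly for $\|\tb\|_\infty\le\eps$. Fix $\ga'<\ga$.

We first pass to measurable perturbations. Let $\tb$ be Borel with $\|\tb\|_\infty\le\eps$, and let $f$ be a bounded Borel function with bounded support. By \eqref{major} and \eqref{volterra}, the equation
\begin{equation}\label{inteq}
u=G(f-\tb u)
\end{equation}
has a unique solution in $\B^n$, namely $u=\sum_{N\ge0}(-G\tb)^NGf$. We claim that
\begin{equation}\label{io}
\|e^{\ga't}u\|_{L^p(\Pi)}\le\frac M{\ga-\ga'}\|e^{\ga't}f\|_{L^p(\Pi)}.
\end{equation}
If $\tb\in BC^1$ and $f\in C_0^\infty(\Pi)^n$, Duhamel's formula gives $u(\cdot,t)=\int_{-\infty}^t\tilde U(t,t')f(\cdot,t')\,dt'$, and \eqref{io} follows from Young's inequality. In general, cut off $\tb$ and $e^{\ga't}f$ near the boundary and mollify them. This does not increase their norms, and the approximations converge boundedly almost everywhere. Each term of the series for $u$ then converges almost everywhere, and by \eqref{volterra} so does the sum. The $L^p$-norm is lower semicontinuous under such convergence, which proves \eqref{io}.

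Now let $g\ge0$ be a bounded Borel function with bounded support. Put $\mu=\eps/C_0$ and
$$
\hat g=\sum_{N\ge0}\mu^N\K^Ng\in\B,\quad\mbox{so that}\quad\hat g=g+\mu\K\hat g .
$$
Apply Lemma \ref{lem:key} to $\hat g$, and write $\xi_j=\xi(j,\sigma_j(x,t))$. The function $u=G(\xi_1\hat g,\dots,\xi_n\hat g)$ satisfies $\K\hat g\le C_0|u|$. Define
$$
f_j=\xi_jg,\qquad \tb_{jk}=-\mu\,\xi_j\,\frac{\K\hat g}{|u|}\,\sgn u_k,
$$
with $\tb=0$ where $u=0$. Then $\|\tb\|_\infty\le\eps$ and $f_j-(\tb u)_j=\xi_j\hat g$. Thus $u$ solves \eqref{inteq}, and \eqref{io} gives
$$
\mu^N\|e^{\ga't}\K^{N+1}g\|_{L^p(\Pi)}\le\|e^{\ga't}\K\hat g\|_{L^p(\Pi)}\le\frac{nC_0M}{\ga-\ga'}\|e^{\ga't}g\|_{L^p(\Pi)}.
$$
By monotone convergence and positivity, the numbers $\mu^N\|\K_{\ga'}^{N+1}\|$ are bounded in $N$. Hence $\mu r_p(\ga')\le1$. Letting $\ga'\to\ga$ and using \eqref{mono}, we obtain $\eps r_p(\ga)\le C_0$. Theorem \ref{main} is proved.

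\section{Asymptotics of the decay rate}\label{sec:asym}

\subsection{Long chains (proof of Theorem \ref{rate} $(\io)$ and $(\io\io)$)}

An {\it itinerary} with $N$ steps consists of words $\al_1,\dots,\al_N$ and positions ${\bf y}=(y_0,\dots,y_N)$ such that $(y_{i-1},y_i)$ is allowed for $\al_i$. Its time map $\Phi({\bf y},\cdot)$ is the composition of the increasing maps $\Phi_{\al_i}(y_{i-1},y_i,\cdot)$. For fixed words, the possible positions form a convex polytope $\Omega\subset[0,1]^{N+1}$, since each one-letter word imposes one of the inequalities $y_{i-1}\le y_i$ or $y_{i-1}\ge y_i$. A change of the time variable gives, for $g\ge0$,
\begin{equation}\label{forward}
\int_\Pi e^{\ga t}A_{\al_N}\cdots A_{\al_1}(e^{-\ga t}g)\,dx\,dt
=\int_\R\int_\Omega g(y_0,t)\,e^{\ga(\Phi({\bf y},t)-t)}\,\d_t\Phi({\bf y},t)\,d{\bf y}\,dt,
\end{equation}
where $c^N\le\d_t\Phi\le C^N$.

Let $T_N^0$ be the supremum of $\Phi({\bf y},t)-t$ over all $t$ and all itineraries made of $N$ strong words. By subadditivity, $\theta_0=\lim T_N^0/N$ exists and $T_N^0\ge N\theta_0$.

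\begin{lem}\label{lem:lower}
Under \eqref{nondeg}, we have $\theta_0>0$ and $\log r_p(\ga)\ge\theta_0\ga-C\sqrt\ga$ for $\ga\ge1$.
\end{lem}

\begin{proof}
One-letter words are strong. So are two-letter words, because a longer word with the same first letter has a strictly larger $F_\al(s)$. For each position $y$ we define a three-step {\it loop} from $y$ to $y$. If $0<m<n$, use the words $(1),(n),(1)$ and the positions $y,1,0,y$. Otherwise choose $p_{jk}\ne0$ and use the word $(k,j)$ three times, with all positions equal to $y$. In both cases the signal covers a distance of at least $1$, so the loop takes time at least $\tau_0$. In particular, $\theta_0\ge\tau_0/3$.

Fix integers $L\ge4$ and $q\ge1$. Choose an itinerary with $q(L-3)$ strong words and a time $t_0$ such that its time map $\Phi^0$ satisfies
$$
\Phi^0(t_0)-t_0\ge q(L-3)\theta_0-1 .
$$
Cut it into $q$ blocks of $L-3$ steps, and insert a loop after each block. We obtain an itinerary with $N=qL$ steps, positions ${\bf y}^*$, and polytope $\Omega$.

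Because of the loops, at most $L-1$ consecutive steps impose inequalities of the same direction. Let $\nu_i\le L-1$ be the largest number of imposed inequalities in a descending string $y_i\ge y_{i\pm1}\ge y_{i\pm2}\ge\dots$. If $y_i\le y_{i'}$ is imposed, then $\nu_i<\nu_{i'}$. Hence $\Omega$ contains the box $\prod_i[\nu_i/L,(\nu_i+1)/L]$. For $0<\eta<1$, the set $\Omega_\eta=(1-\eta){\bf y}^*+\eta\Omega\subset\Omega$ therefore has measure at least $(\eta/L)^{N+1}$.

On $\Omega_\eta$ each position differs from that of ${\bf y}^*$ by at most $\eta$. This changes the time map of $L$ consecutive steps by at most $C^L\eta$, uniformly in time. Choose $\eta=e^{-C'L}$, with $C'$ so large that this error is at most $\tau_0$. The loop then compensates for the error: the time map of a displaced block with its loop is everywhere at least that of the original block. All time maps are increasing, so
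$$
\Phi({\bf y},t)\ge\Phi^0(t_0)\quad\mbox{for }{\bf y}\in\Omega_\eta\mbox{ and }t\ge t_0 .
$$

Let $g$ be the indicator function of $(0,1)\times(t_0,t_0+1)$. The support of $\K_\ga^Ng$ has area at most $Nd+1$. By \eqref{compare} and \eqref{forward},
$$
(Nd+1)\,\|\K_\ga^N\|_{L^p\to L^p}\ge\|\K_\ga^Ng\|_{L^1(\Pi)}\ge c^N(\eta/L)^{N+1}e^{\ga(q(L-3)\theta_0-2)} .
$$
Letting $q\to\infty$, we get $\log r_p(\ga)\ge\theta_0\ga(1-3/L)-CL$. It remains to take $L=3+\lceil\sqrt\ga\,\rceil$.
\end{proof}

\paragraph{Part $(\io)$}
By \eqref{mono} and Lemma \ref{lem:lower},
\begin{equation}\label{twosided}
\theta_0\ga-C\sqrt\ga\le\log r_p(\ga)\le\theta\ga+C,\qquad\ga\ge1.
\end{equation}
The nondecreasing convex function $\log r_p$ therefore has a limiting slope in $[\theta_0,\theta]$, and its slope is bounded away from zero for large $\ga$. By Theorem \ref{main}, $\Gamma_X(\eps)\ge\ga$ if $C_1\eps r_p(\ga)<1$, and $\Gamma_X(\eps)\le\ga$ if $\eps r_p(\ga)>C_0$. All assertions of part $(\io)$ follow.

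\paragraph{Part $(\io\io)$}
In view of \eqref{twosided}, it suffices to show that $\theta\le\theta_0$. We check that every link is realized by a strong word. Let $W((j,s'),(k,s))\ne0$, and let $\mathcal A$ be the set of words from $k$ to $j$ with $F_\al(s)=s'$. For $\tilde s$ near $s$, continuity gives $\sum_{\al\in\mathcal A}w_\al(\tilde s)\ne0$. It also gives $F_\al(\tilde s)\ne F_\be(\tilde s)$ whenever $\al\in\mathcal A$ and $\be\notin\mathcal A$ is a word from $k$ to $j$. So this nonzero sum is a sum of some of the numbers $W_\al(\tilde s)$, $\al\in\mathcal A$. These functions cannot all vanish almost everywhere, and by \eqref{reg} some $\al\in\mathcal A$ is strong. Hence $T_N\le T_N^0$ for all $N$, as required.

\subsection{Optimality of the remainder (proof of Theorem \ref{rate} $(\io\io\io)$)}

Put $\psi(s)=\frac1{16}(\sin^2\pi s+e^{-s^2})^{1/2}$. Then $\frac18\dist(s,\Z)\le\psi(s)\le\frac18$ and $|\psi'|\le\frac14$. Let $m=n=2$, $b_d=0$, and $a_2=2$. Define $a_1\in BC^1$ by its characteristics
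$$
\om_1(x,s)=s+x(1-\psi(s)),
$$
and impose $u_1(0,t)=u_2(1,t)$, $u_2(0,t)=0$. Since $P\ge0$, condition \eqref{reg} holds. The words are $(1)$, $(2)$, and $(2,1)$.

For a chain $(y_i,t_i)$, put $s_i=\sigma_1(y_i,t_i)$, so that $s_i\le t_i\le s_i+1$. A link without reflection gives $s_{i+1}\le s_i$, because $a_2>a_1$. A reflected link gives
$$
s_{i+1}=t_i+\tfrac12(1-y_i)=s_i+1-\psi(s_i)-(1-y_i)\bigl(\tfrac12-\psi(s_i)\bigr).
$$
In both cases
$$
s_{i+1}\le F(s_i)-\eta_i,\quad\mbox{where }F(s)=s+1-\tfrac18\dist(s,\Z),\quad\eta_i=\tfrac14(1-y_i).
$$
Hence $T_N\le N+1$. On the other hand, the chain with all $y_i=1$ and $t_{i+1}=t_i+1-\psi(t_i)$ has duration tending to $N$ as $t_0\to\infty$ through the integers. Thus $\theta=1$.

Define $z_1=s_0+1$ and $z_{i+1}=F(z_i)-\eta_i$. Since $F$ increases, $s_i\le z_i$. At each step the integer part of $z_i$ grows by $1$ or by $0$; in the second case we call the step {\it lost}. If $Z$ of the steps $1,\dots,N-1$ are lost, then $t_N-t_0\le N+2-Z$. Regard $y_1,\dots,y_N$ as independent random variables, uniform on $[0,1]$. By \eqref{compare} and \eqref{forward}, for $\ga\ge1$,
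\begin{equation}\label{prob}
\|\K_\ga^N\|_{L^1\to L^1}\le C^Ne^{\ga(N+2)}\sup_{z_1}{\mathbb E}\,e^{-\ga Z}.
\end{equation}

A step that is not lost replaces the fractional part $\zeta$ of $z_i$ by $\zeta-\frac18\min(\zeta,1-\zeta)-\eta_i$. Consider a block of $20L$ steps in which $\eta_i>e^{-L}$ occurs both among the first $L$ and among the last $L$ steps. We claim that it contains a lost step. Otherwise $1-\zeta>e^{-L}$ after the first $L$ steps. Since $(9/8)^9>e$, we have $\zeta\le1/2$ after $9L$ further steps. Since $(8/7)^9>e$, we have $\zeta<e^{-L}$ after another $9L$ steps. The next $\eta_i>e^{-L}$ would make $\zeta$ negative, which is impossible.

The assumption on the $\eta_i$ fails with probability at most $2(4e^{-L})^L$, independently for disjoint blocks. With $L=\lceil\sqrt\ga\,\rceil$ we obtain
$$
{\mathbb E}\,e^{-\ga Z}\le\bigl(e^{-\ga}+2(4e^{-L})^L\bigr)^{\lfloor(N-1)/(20L)\rfloor}
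\le\bigl(3\cdot4^Le^{-\ga}\bigr)^{\lfloor(N-1)/(20L)\rfloor}.
$$
By \eqref{prob}, $\log r_1(\ga)\le\ga-\sqrt\ga/20+C$. Interpolation gives $r_2\le\sqrt{r_1r_\infty}$, and $r_\infty(\ga)\le Ce^\ga$ by \eqref{mono}. Therefore $\log r_2(\ga)\le\ga-\sqrt\ga/40+C$. By Theorem \ref{main},
$$
\Gamma_{L^2}(\eps)\ge\log\frac1\eps+c\sqrt{\log\frac1\eps}
$$
for small $\eps$. Together with part $(\io\io)$, this completes the proof of Theorem \ref{rate}.

\subsection{Autonomous problems (proof of Theorem \ref{auto})}\label{sec:auto}

\paragraph{Part $(\io)$}
Let $\ga\ge1$, and put
$$
\hat W_{jk}=\sum_\Delta W_{jk}(\Delta)e^{\ga\Delta},\qquad \hat W_{jk}^+=\sum_\Delta|W_{jk}(\Delta)|e^{\ga\Delta}.
$$
These sums are finite and involve only $\Delta\ge\tau_0$. By \eqref{green}, $\K_\ga$ acts on time-independent functions as an integral operator on $(0,1)$ with a kernel
$$
{\sf k}(x,y)\asymp\sum_j{\bf 1}_{\{h_j(y)\le h_j(x)\}}e^{\ga(h_j(x)-h_j(y))}+\sum_{j,k}\hat W_{jk}^+e^{\ga(h_j(x)-h_k(y))}.
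$$
By \eqref{nondeg}, a word of one or two letters leads from any $y$ to any $x$ in nonnegative time. Hence ${\sf k}\ge c$. Closing a longest link in this way and repeating the two links also shows that $\theta\ge d/2$.

The terms removed by the indicator functions do not exceed $1$. Since ${\sf k}\ge c$, we may restore them:
$$
{\sf k}(x,y)\asymp\sum_{j,k}e^{\ga h_j(x)}E_{jk}e^{-\ga h_k(y)} .
$$
The kernel on the right has the same nonzero eigenvalues as $EJ$. Spectral radii of nonnegative kernels are monotone, so the spectral radius $\rho$ of $\sf k$ on $L^2(0,1)$ satisfies $\rho\asymp\varrho(\ga)$. Also, $\rho\ge c$.

By Jentzsch's theorem \cite[Theorem V.6.6]{S}, a bounded positive kernel has a positive eigenfunction $V$ belonging to its spectral radius. In our case $V$ is bounded above and away from zero, and $\K_\ga V=\rho V$. It follows that $r_\infty(\ga)=\rho$. The inequality
$$
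\|\K_\ga g(x,\cdot)\|_{L^2(\R)}\le\int_0^1{\sf k}(x,y)\|g(y,\cdot)\|_{L^2(\R)}\,dy
$$
gives $r_2(\ga)\le\rho$. The reverse inequality holds because $\K_\ga^N(V{\bf 1}_{\{0\le t\le Nd+1\}})=\rho^NV$ for $Nd\le t\le Nd+1$. Theorem \ref{main} now yields $\eps_X(\ga)\asymp1/\varrho(\ga)$.

The spectral radius of a nonnegative $n\times n$ matrix lies between the largest geometric mean of its entries along a simple cycle and $n$ times this number; see \cite{F}. Consequently,
\begin{equation}\label{geo}
\varrho(\ga)\asymp\max\Bigl(\prod_{i=1}^qE_{j_ik_i}J_{k_ij_{i+1}}\Bigr)^{1/q},
\end{equation}
with the same range as in \eqref{cycle}. As $\ga\to\infty$, we have $\ga^{-1}\log J_{jk}\to H_{jk}$. Since \eqref{reg} holds, \eqref{twosided} with $\theta_0=\theta$ gives $\ga^{-1}\log\varrho(\ga)\to\theta$. This proves \eqref{cycle}.

\paragraph{Part $(\io\io)$}
If $a_j\equiv a_k$, then $J_{jk}=1$ and $H_{jk}=0$. Otherwise $(h_k-h_j)'$ has no zeros, and $J_{jk}\asymp\ga^{-1}e^{\ga H_{jk}}$. Hence \eqref{geo} gives $\varrho(\ga)\asymp\ga^{-\kappa}e^{\theta\ga}$. The formula for $\Gamma_X$ follows by inversion.

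\paragraph{Part $(\io\io\io)$}
Let $\ga$ be so large that, for all $j$ and $k$, either $\hat W^+_{jk}=0$ or $|\hat W_{jk}|\ge\max(4,\hat W_{jk}^+/2)$. With $V$ as above, put
$$
Y_j(x)=\int_{x_j}^x\frac{e^{-\ga h_j}V}{a_jc_j}\,dy,\qquad \bar Y_j=Y_j(1-x_j)>0,\qquad
V_j=c_je^{\ga h_j}\Bigl(Y_j+\sum_k\hat W^+_{jk}\bar Y_k\Bigr).
$$
Then $\sum_jV_j=\rho V$. This identity shows first that $V$ is continuous, and then that $V\in C^1([0,1])$.

As in Claim 1 of Lemma \ref{lem:key}, choose $|\xi_k|\in[3^{-2n^2},1]$ so that the numbers $|\hat W_{jk}\xi_k|\bar Y_k$ are separated for each $j$. Put $z_j=\sum_k\hat W_{jk}\xi_k\bar Y_k$. If the $j$-th row of $\hat W$ is nonzero, let $k(j)$ be the index of the largest term. The sign of $z_j$ is determined by that of $\xi_{k(j)}$.

Assign signs to the $\xi_j$ in the order of nondecreasing $|\xi_j|\bar Y_j$. If $k(j)$ has already been treated, give $\xi_j$ the sign of $z_j$. Otherwise take $\xi_j>0$. In the latter case either the row vanishes and $z_j=0$, or, by \eqref{sep},
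$$
|z_j|\ge2|\xi_{k(j)}|\bar Y_{k(j)}\ge2|\xi_j|\bar Y_j .
$$
In all cases $\xi_jY_j(x)+z_j$ does not change sign on $[0,1]$, and its modulus is at least $\frac13(|\xi_j|Y_j(x)+|z_j|)$. Define $v_j=c_je^{\ga h_j}(\xi_jY_j+z_j)$. Using \eqref{sep} again, we find signs $\delta_j=\pm1$ with $cV_j\le\delta_jv_j\le V_j$. Thus $|v|=\sum_j\delta_jv_j$ is a $C^1$-function and $|v|\asymp\rho V$.

By \eqref{green}, $e^{-\ga t}v=G(e^{-\ga t}V\xi)$, where $\xi=(\xi_1,\dots,\xi_n)$. Therefore $e^{-\ga t}v$ is a classical solution of \eqref{pde}, \eqref{bc} with
$$
\tb_{jk}(x)=-\xi_j\delta_k\frac{V(x)}{|v(x)|},\qquad \|\tb\|_\infty\le\frac C\rho .
$$
Finally, $a_jV_j'=(\ga-b_j)V_j+V$ and $a_jv_j'=(\ga-b_j)v_j+\xi_jV$. Since $\rho\ge c$, the logarithmic derivatives of $V$ and $|v|$ are $O(\ga)$. Hence $\|\tb\|_1\le C\ga/\rho$, and Theorem \ref{auto} is proved.

\end{document}
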